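\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,esint}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1} }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{On $L^q$ estimates for linear elliptic homogenization\\
in almost periodic media with extended defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimate $\|\nabla u\|_{L^q}\le C\|f\|_{L^q}$, $1<q<\infty$, for elliptic
systems $-\div(a\nabla u)=\div f$. Blanc, Le Bris and Lions proved it for periodic
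coefficients with a local defect. We show that it follows from qualitative homogenization
alone, provided homogenization is uniform under translations. It therefore holds for every
Bohr almost periodic coefficient, perturbed by any uniformly continuous defect of zero
uniform density, with no rate assumed on either. More generally, two uniformly continuous
coefficients with the same large-scale $H$-limits satisfy the estimate for the same exponents.
In the almost periodic case, the constant is at most a power of a packing number of the
translates of $a$, which covers infinitely many scales without separation. These results
also hold in bounded $C^1$ domains, and the first extends to equations
$-a_{ij}\partial_{ij}u=f$ in the whole space. An appendix shows that the Lipschitz estimate,
from which such bounds are usually derived, fails for some smooth almost periodic coefficients.
\end{abstract}

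\noindent{\bf Keywords:} Homogenization; Calder\'on--Zygmund estimates; almost periodicity;
defects; $H$-convergence.

\medskip
\noindent{\bf AMS subject classification:} 35B27, 35J15, 35J47, 35B15, 42B20

\tableofcontents

\section{Introduction}

\paragraph{Motivation.} In \cite{BLL}, Blanc, Le Bris and Lions proved that the solution to
\begin{equation}\label{eq:div}
 -\div(a\nabla u)=\div f
\end{equation}
in $\RR^d$ satisfies
\begin{equation}\label{eq:CZ}
 \|\nabla u\|_{L^q}\le C_q\|f\|_{L^q},\qquad 1<q<\infty,
\end{equation}
when $a=a^{per}+\tilde a$, where $a^{per}$ is periodic, $\tilde a\in L^p$ for some finite $p$,
and both are uniformly H\"older continuous. They also proved the corresponding bound on $D^2u$ for
\begin{equation}\label{eq:nondiv}
 -a_{ij}\partial_{ij}u=f .
\end{equation}
These estimates produce the corrector and the invariant measure of the perturbed medium. The
proof starts from the periodic theory of Avellaneda and Lin \cite{AL} and uses that $\tilde a$
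tends to zero at infinity.

For \eqref{eq:div}, the assumptions on the defect and on the background have both been
relaxed, subject to quantitative conditions. Jiang and Lin \cite{JL} consider scalar
symmetric operators, for which \eqref{eq:CZ} with $q>2$ amounts to the $L^q$ boundedness of the
Riesz transform (see \cite{Shen05}). They show that this property is unaffected by a defect with
$\sup_y\fint_{B_R(y)}|\tilde a|\le CR^{-\beta}$, $\beta>0$, and note that a Dini rate would also
do. For almost periodic coefficients, H\"older estimates hold in general \cite{Shen15}, but
Armstrong and Shen \cite{AS} obtain $W^{1,q}$ estimates under the condition
\[
 \sup_{y}\inf_{|z|\le R}\|a(\cdot+y)-a(\cdot+z)\|_{L^\infty}\le C(\log R)^{-N},\qquad N>3/2 .
\]
Niu and Zhuge \cite{NZ} treat the quasiperiodic coefficients that come from a H\"older function
on a finite-dimensional torus, uniformly in the frequencies. For that class, Niu, Wang, Xu and
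Zhuge \cite{NWXZ} have recently proved the Lipschitz estimate. Shen, Xu and Zhuge \cite{SXZ}
prove Lipschitz estimates with infinitely many periodic scales, under a separation condition.

We show here that \eqref{eq:CZ} needs no quantitative condition. It holds for every almost
periodic background, and for every defect such that $\sup_y\fint_{B_R(y)}|\tilde a|\to0$,
however slowly. The same is true for \eqref{eq:nondiv}. For \eqref{eq:div}, the reason is that
the validity of \eqref{eq:CZ} depends only on the large-scale $H$-limits of $a$. The usual
route, through a Lipschitz estimate and the argument of Caffarelli and Peral \cite{CP}, is not
available: we also show that the Lipschitz estimate can fail for almost periodic coefficients,
which answers a question left open in the introduction of \cite{AS}.

We compare two solution operators directly, at one large scale, and absorb the error. The idea
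of obtaining Calder\'on--Zygmund estimates from closeness to the homogenized operator on low
frequencies, with the help of a massive term, is that of Josien and Otto \cite{JO}. They use it
for annealed estimates in Gaussian random media, together with quantitative bounds on correctors.
Our comparison rests on the div-curl lemma instead. It needs no corrector, and the reference
operator may itself have rough coefficients. Norms that ignore small scales, as used below,
are standard in stochastic homogenization \cite{AD,GNO}.

\paragraph{Mathematical setting.} Let $d\ge2$, $m\ge1$ and $\Lambda\ge1$. The unknown in
\eqref{eq:div} takes values in $\RR^m$. We denote by $\cM$ the set of measurable fields $a$ on
$\RR^d$, with values in the linear maps of $\RR^{m\times d}$, such that
\[
 a(x)\xi\cdot\xi\ge\Lambda^{-1}\max\left(|\xi|^2,|a(x)\xi|^2\right)
 \quad\text{for all $\xi$ and almost all $x$.}
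\]
Any bounded, uniformly elliptic field belongs to $\cM$ for some $\Lambda$. No symmetry is assumed,
and $\cM$ is stable under transposition. Our replacement for the hypotheses of \cite{BLL} is
\begin{equation}\label{eq:U}
\left\{
\begin{array}{l}
 a\in\cM\text{ is uniformly continuous;}\\[2pt]
 \text{every finite product $g$ of translates of entries of $a$ has a uniform mean,}\\[2pt]
 \text{that is, }\ \sup_y\big|\fint_{B_R(y)}g-\langle g\rangle\big|\to0
 \text{ as $R\to\infty$, for some number }\langle g\rangle .
\end{array}\right.
\end{equation}
Every Bohr almost periodic field in $\cM$ satisfies \eqref{eq:U}. If $a^0$ satisfies
\eqref{eq:U}, so does any uniformly continuous $a=a^0+\tilde a\in\cM$ with
\begin{equation}\label{eq:density}
 \lim_{R\to\infty}\ \sup_{y\in\RR^d}\fint_{B_R(y)}|\tilde a|=0 .
\end{equation}
This includes the coefficients of \cite{BLL}, as well as defects of size one along lines or
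hyperplanes.

Assumption \eqref{eq:U} will be used in the following form. Let $\cH$ be the closure of the
translates of $a$ for locally uniform convergence. It is a compact metric space. By the
Stone--Weierstrass theorem, there is a translation invariant probability $\PP$ on $\cH$ such that
\begin{equation}\label{eq:UE}
 \fint_{B_R(y)}\phi(a(x+\cdot))\,dx\longrightarrow\int_\cH\phi\,d\PP
 \quad\text{uniformly in $y$, for all }\phi\in C(\cH).
\end{equation}
By density, \eqref{eq:UE} holds with any $\omega\in\cH$ in place of $a$. Hence $\PP$ is the only
invariant probability, and it is ergodic.

Throughout, $\Omega$ is either $\RR^d$ or a bounded $C^1$ domain. In the second case
\eqref{eq:div} is supplied with the condition $u=0$ on $\partial\Omega$. We write
$K_q(a,\Omega)\in(0,\infty]$ for the best constant in \eqref{eq:CZ}, where
$f\in L^2\cap L^q(\Omega)$ and $u$ is the finite energy solution. We set
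$a_\varepsilon=a(\cdot/\varepsilon)$. Neumann conditions, which are covered in \cite{AS,NZ}, and
manifolds, which are covered in \cite{JL}, are not considered.

Recall that $a_n\in\cM$ \emph{$H$-converges} to $\bar a$ if, for each ball $B$ and
$g\in H^{-1}(B)$, the solutions $u_n\in H^1_0(B)$ to $-\div(a_n\nabla u_n)=g$ converge weakly to
some $u$, and $a_n\nabla u_n\rightharpoonup\bar a\nabla u$. For $a,b\in\cM$, we write $a\sim b$
when the following holds: if $y_n\in\RR^d$ and $R_n\to\infty$ are such that $a(y_n+R_n\,\cdot)$
and $b(y_n+R_n\,\cdot)$ both $H$-converge, then the two limits are equal.

Finally, let $\Delta_a(h)=\|a(\cdot+h)-a\|_{L^\infty(\RR^d)}$ and
\[
 P(a,\eta)=\sup\{\#S:\ S\subset\RR^d,\ \Delta_a(h-h')>\eta\text{ for all distinct }h,h'\in S\}.
\]
This packing number is invariant under dilations of $a$. By Bochner's criterion, a bounded continuous
field is Bohr almost periodic exactly when $P(a,\eta)<\infty$ for all $\eta>0$.

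\paragraph{Plan.} Section~\ref{sec:div} treats systems in divergence form. It contains the main
estimate (Proposition~\ref{prop:main}), the comparison principle behind it
(Proposition~\ref{prop:comp}) and the bound in terms of $P$ (Proposition~\ref{prop:pack}).
Section~\ref{sec:nondiv} treats \eqref{eq:nondiv}. Consequences for homogenization are drawn in
Section~\ref{sec:hom}. The counterexamples are in Appendix~\ref{sec:app}.

\section{Estimates for systems in divergence form}\label{sec:div}

Our main result is the following.

\begin{proposition}\label{prop:main}
Assume \eqref{eq:U} and let $1<q<\infty$. For each $f\in L^q(\RR^d)$, system \eqref{eq:div} has
a solution in $\RR^d$ with $\nabla u\in L^q(\RR^d)$. It is unique modulo constants and satisfies
\eqref{eq:CZ}, with $C_q$ depending only on $q$ and $a$. Moreover, for every bounded $C^1$ domain $\Omega$,
\[
 \sup_{\varepsilon>0,\ y\in\RR^d}K_q\big(a(y+\cdot/\varepsilon),\Omega\big)<\infty .
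\]
\end{proposition}

It is a special case of a comparison principle, in which $b$ is merely measurable and there is no
loss in the exponent.

\begin{proposition}\label{prop:comp}
Let $a,b\in\cM$ with $a\sim b$ and $a$ uniformly continuous, and let $1<q<\infty$. Then
\[
 \sup_{\varepsilon>0}K_q(b_\varepsilon,\Omega)<\infty\quad\Longrightarrow\quad
 \sup_{\varepsilon>0}K_q(a_\varepsilon,\Omega)<\infty .
\]
In particular, if \eqref{eq:CZ} holds in $\RR^d$ for $b$, it holds for $a$. The relation $a\sim b$
is satisfied whenever $\tilde a=a-b$ satisfies \eqref{eq:density}.
\end{proposition}

The constant given by this principle depends on the scale at which $a$ starts to resemble $b$.
For almost periodic coefficients, that dependence can be removed.

\begin{proposition}\label{prop:pack}
Let $1<q<\infty$. There exist $\eta,\kappa,C>0$, depending only on $d,m,\Lambda,q$ and $\Omega$,
such that
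\[
 K_q(a,\Omega)\le C\,P(a,\eta)^\kappa\qquad\text{for all }a\in\cM .
\]
\end{proposition}

\begin{remark}
The supremum over $y$ cannot be dropped from \eqref{eq:density}, and the power of $P$ cannot be
replaced by a function that grows more slowly than all powers. See Remark~\ref{rk:sharp}.
\end{remark}

The proofs rely on one observation. The difference between the solution operators of $a$ and $b$ is
given by $\int(a-b)\nabla u\cdot\nabla\varphi$, where $u$ solves the problem for $a$ and
$\varphi$ the adjoint problem for $b$. If $a\sim b$, the div-curl lemma makes the integrand small
on average over large balls, as long as the datum of $\varphi$ varies slowly. By Caccioppoli's
inequality, slowly varying data suffice to measure the local $L^2$ averages of $\nabla u$. The
error is then absorbed at a single scale. Nothing is summed over scales, so no rate is needed.

\subsection{Preliminaries}

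If $u$ solves \eqref{eq:div} and $-\div(a^T\nabla\varphi)=\div g$, both with finite energy, then
$\int g\cdot\nabla u=\int f\cdot\nabla\varphi$. Hence $K_q(a,\Omega)=K_{q'}(a^T,\Omega)$, where
$1/q+1/q'=1$. All our hypotheses are stable under transposition and the case $q=2$ is trivial, so
\emph{it suffices to bound $K_q$ for $q>2$}. We fix such a $q$. In this section, constants depend
only on $d,m,\Lambda,q,\Omega$ unless otherwise stated.

\paragraph{Norms.} We fix an even, nonnegative $\rho\in C_c^\infty(B_{1/2})$ with integral one,
and set $\rho_s=s^{-d}\rho(\cdot/s)$. We write $|F|_E=(\fint_E|F|^2)^{1/2}$. Let $\cQ_r$ be the grid
of cubes of side $r$, and let $kQ$ be the cube concentric with $Q$ and $k$ times larger. Define
\[
 \|F\|_{p,r}=\Big(\sum_{Q\in\cQ_r}|Q|\,|F|_Q^p\Big)^{1/p},\qquad \|F\|_{p,0}=\|F\|_p=\|F\|_{L^p}.
\]
The norms $\|\cdot\|_{q,r}$ and $\|\cdot\|_{q',r}$ are dual to each other. Replacing $|F|_Q$ by
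$|F|_{kQ}$ gives equivalent norms. Translations are uniformly bounded for these norms, so that
$\|k*F\|_{p,r}\le C\|k\|_1\|F\|_{p,r}$. For $0<s\le r$,
\begin{equation}\label{eq:norms}
\begin{gathered}
 \|F\|_{q,r}\le\|F\|_q,\qquad \|F\|_{q,r}\le r^{d/q-d/2}\|F\|_2,\\
 c\|F\|_{q,r}\le\|F\|_{q,s}\le C(r/s)^{d/2}\|F\|_{q,r}.
\end{gathered}
\end{equation}
Accordingly, we set $\|F\|_{q,\infty}=0$ for $F\in L^2$.

\paragraph{The domain.} Functions in $H^1_0(\Omega)$ are extended by zero. For all $r,s>0$,
$x\notin\Omega$ and $y\in\RR^d$,
\begin{equation}\label{eq:geom}
 |B_r(x)\setminus\Omega|\ge cr^d,\qquad
 |\{z\in B_r(y):\operatorname{dist}(z,\partial\Omega)<s\}|\le Csr^{d-1}.
\end{equation}
Both inequalities are invariant under dilations of $\Omega$. For a cube $Q$, let $u_Q$ be the mean
of $u$ on $3Q$ if $2Q\subset\Omega$, and let $u_Q=0$ otherwise. By \eqref{eq:geom}, $u_Q$ is in
both cases the mean of $u$ on a subset of $3Q$ of measure at least $c|Q|$. Thus
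\cite[Lemma 7.16]{GT}
\begin{equation}\label{eq:poinc}
 |u(x)-u_Q|\le C\int_{3Q}\frac{|\nabla u(y)|}{|x-y|^{d-1}}\,dy\quad\text{for almost all }x\in3Q .
\end{equation}
Also, $\zeta(u-u_Q)\in H^1_0(\Omega)$ for each $\zeta\in C_c^\infty(2Q)$.

\paragraph{The problem with a massive term.} For $\ell\in(0,\infty]$, write
$D_\ell u=(\nabla u,u/\ell)$. Given $F=(f,f_0)\in L^2(\RR^d)$, we say that $u$ \emph{solves}
$(a,\ell,F)$ if $u\in H^1_0(\Omega)$ and
\begin{equation}\label{eq:mass}
 \int a\nabla u\cdot\nabla\psi+\ell^{-2}u\cdot\psi=-\int F\cdot D_\ell\psi
 \qquad\text{for all }\psi\in H^1_0(\Omega).
\end{equation}
For $\ell=\infty$, we mean $F=f$ and the finite energy solution to \eqref{eq:div}. Finite values
of $\ell$ are needed only for Proposition~\ref{prop:pack}. We use three classical estimates.

\begin{description}
\item[(E1)] If $a\in\cM$ is constant, then $\|D_\ell u\|_q\le N_0\|F\|_q$, with $N_0\ge1$
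independent of $a$ and $\ell$. See \cite{DK1}. (In a bounded domain, large $\ell$ reduces to a
fixed small $\ell$ by the energy estimate and interpolation.)

\item[(E2)] There is $\eta_0>0$ such that, if $0<t\le\infty$ and $\Delta_a(h)\le\eta_0$ for $|h|<t$,
then the solution to \eqref{eq:div} satisfies
$\|\nabla u\|_q\le C(\|f\|_q+\|\nabla u\|_{q,t})$. This is the sum over a grid of the local interior
and boundary $W^{1,q}$ estimates for nearly constant coefficients \cite{CP,BW,DK1}. (If $t$ exceeds
the scale below which $\partial\Omega$ is flat enough, one works at that scale and uses the energy
estimate.)

\item[(E3)] Meyers' estimate \cite{Meyers}, \cite[Chapter 6]{Giusti}: there is $\sigma>2$ such that,
for every cube $Q$ of side at most $\ell$,
$(\fint_Q|\nabla u|^{\sigma})^{1/\sigma}\le C(|D_\ell u|_{3Q}+\|F\|_{L^\infty(3Q)})$. The estimate is
local, and $\Omega$ enters only through \eqref{eq:geom}. We set $\gamma=\frac12-\frac1\sigma$.
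\end{description}

\paragraph{$H$-convergence.} We use the following facts from \cite{MT}, whose proofs apply to
systems. The set $\cM$ is sequentially compact for $H$-convergence. Almost everywhere convergence
implies $H$-convergence. If $a_n$ $H$-converges to $\bar a$, then $a_n^T$ $H$-converges to $\bar a^T$.
If in addition $u_n\rightharpoonup u$ in $H^1(B)$ and $\div(a_n\nabla u_n)$ is relatively compact in
$H^{-1}(B)$, then $a_n\nabla u_n\rightharpoonup\bar a\nabla u$. Suppose also that $b_n$
$H$-converges to $\bar b$, and that $\varphi_n\rightharpoonup\varphi$ in $H^1(B)$ with
$\div(b_n^T\nabla\varphi_n)$ relatively compact. Two applications of the div-curl lemma give
\begin{equation}\label{eq:divcurl}
 (a_n-b_n)\nabla u_n\cdot\nabla\varphi_n\longrightarrow(\bar a-\bar b)\nabla u\cdot\nabla\varphi
 \quad\text{in }\mathcal D'(B).
\end{equation}
This suggests measuring the gap between $a$ and $b$ on $B=B_s(y)$ by
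\[
 \delta(a,b;B)=\sup_{v,\psi}\big|\rho_s*\big((a-b)\nabla v\cdot\nabla\psi\big)(y)\big| ,
\]
where $v,\psi\in H^1(B)$ satisfy $\div(a\nabla v)=\div(b^T\nabla\psi)=0$ in $B$, $|\nabla v|_B\le1$
and $|\nabla\psi|_B\le1$. This quantity is at most $C$. It is unchanged when $a$, $b$ and $B$ are
translated or dilated together.

\begin{lemma}\label{lem:H}
Let $a_n,b_n\in\cM$ $H$-converge to $\bar a,\bar b$.

(i) We have $\limsup_n\delta(a_n,b_n;B_1)\le C\|\bar a-\bar b\|_\infty$.

(ii) If $\limsup_n\fint_B|a_n-b_n|\le\eta$ for every ball $B$ in an open set $O$, then
$|\bar a-\bar b|\le C\eta^\gamma$ almost everywhere in $O$.
\end{lemma}

\pf{Proof:} For (i), take almost extremal $v_n,\psi_n$ with mean zero, extract weak limits, and test
\eqref{eq:divcurl} against $\rho$.

For (ii), fix $B=B_s(y)\subset O$ and unit vectors $\xi,\xi'\in\RR^{m\times d}$. Define $u_n$ by
\begin{equation}\label{eq:osc}
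 \div(a_n\nabla u_n)=\div(\bar a\xi)\ \text{ in }B,\qquad u_n=\xi x\ \text{ on }\partial B,
\end{equation}
and define $\varphi_n$ in the same way from $b_n^T$, $\bar b^T$ and $\xi'$. Then
$|\nabla u_n|_B\le C$. Any weak limit of $u_n$ solves \eqref{eq:osc} with $\bar a$ in place of $a_n$,
so $\nabla u_n\rightharpoonup\xi$. Likewise $\nabla\varphi_n\rightharpoonup\xi'$. By (E3), the means
of $|\nabla u_n|^\sigma$ and $|\nabla\varphi_n|^\sigma$ on $\frac12B$ are at most $C$. Since
$|a_n-b_n|\le2\Lambda$, H\"older's inequality and \eqref{eq:divcurl} give
$|\rho_s*((\bar a-\bar b)\xi\cdot\xi')(y)|\le C\eta^\gamma$. Now let $s\to0$. \fin

\subsection{Comparison at a single scale}

The first lemma says that the low frequencies of a solution control its local energy.

\begin{lemma}\label{lem:cacc}
There is $\theta\in(0,1)$ such that, if $u$ solves $(a,\ell,F)$, $0<r\le\ell$ is finite and
$p\in\{q,q'\}$, then
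\[
 \|D_\ell u\|_{p,r}\le C\|\rho_{\theta r}*D_\ell u\|_{p,r}+C\|F\|_{p,r}.
\]
\end{lemma}

\pf{Proof:} We use no property of $\Omega$ other than \eqref{eq:geom}, so we may assume $r=1\le\ell$.
Let $Q\in\cQ_1$. Testing \eqref{eq:mass} with $\zeta^2(u-u_Q)$, where $\zeta\in C_c^\infty(2Q)$ equals
one on $Q$, gives
\[
 |D_\ell u|_Q\le C\big(|u-u_Q|_{3Q}+|u/\ell|_{3Q}+|F|_{3Q}\big).
\]
As $u_Q$ is a mean over a fixed fraction of $3Q$, we have
$|u-u_Q|_{3Q}\le C\inf_{z\in\RR^m}|u-z|_{3Q}$. Also $|u-\rho_\theta*u|_{3Q}\le C\theta|\nabla u|_{5Q}$.
Applying Poincar\'e's inequality to $\rho_\theta*u$, we obtain
\[
 X_Q\le C\theta\sum_{Q'\subset5Q}X_{Q'}+CY_Q,\qquad
 X_Q=|D_\ell u|_Q,\quad Y_Q=|\rho_\theta*D_\ell u|_{3Q}+|F|_{3Q}.
\]
Write this as $X\le SX+CY$. For $\theta$ small, the positive operator $S$ has norm at most $1/2$ both
on bounded and on $p$-summable sequences. Since $X$ is bounded, iteration yields
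$X\le C\sum_{k\ge0}S^kY$, and the result follows. \fin

The next lemma is the core of the article.

\begin{lemma}\label{lem:key}
There is $c_0>0$ with the following property. Let $a,b\in\cM$, $N\ge1$ and $0<s\le r\le\ell$, with $r$
finite. Assume that $\|D_\ell v\|_q\le N\|G\|_q$ whenever $v$ solves $(b,\ell,G)$ with
$G\in L^2\cap L^q$. Let $u$ solve $(a,\ell,F)$, and assume that $\delta(a,b;B)\le\delta_0$ for every
ball $B$ of radius $s$ that meets the support of $u$. If $N(\delta_0+(s/r)^\gamma)\le c_0$, then
\[
 \|D_\ell u\|_{q,r}\le CN\|F\|_{q,r}.
\]
\end{lemma}

\pf{Proof:} Again we may assume $r=1$, so that $s\le1\le\ell$. Let $H$ be bounded with compact support
and $\|H\|_{q',1}\le1$. Set $G=\rho_\theta*H$, and let $\varphi$ solve $(b^T,\ell,G)$. By duality,
$\|D_\ell\varphi\|_{q'}\le N\|G\|_{q'}\le CN$. Convolution with $\rho_\theta$ is bounded from $L^{q'}$ to
the norm $\|\cdot\|_{q',1}$, so Lemma~\ref{lem:cacc} improves this to
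$\|D_\ell\varphi\|_{q',1}\le CN$. Thus
\begin{equation}\label{eq:Phi}
 \Big(\sum_{Q\in\cQ_1}\Phi_Q^{q'}\Big)^{1/q'}\le CN,\qquad
 \Phi_Q:=|D_\ell\varphi|_{3Q}+\|G\|_{W^{1,\infty}(3Q)} .
\end{equation}
We test the equation of $u$ with $\varphi$, that of $\varphi$ with $u$, and subtract. With
$J=(a-b)\nabla u\cdot\nabla\varphi\in L^1$, whose integral equals that of $\rho_s*J$, we find
\begin{equation}\label{eq:identity}
 \int(\rho_\theta*D_\ell u)\cdot H=\int F\cdot D_\ell\varphi+\int\rho_s*J(y)\,dy .
\end{equation}

Suppose first that $B=B_s(y)\subset\Omega$. Let $u',\varphi'\in H^1_0(B)$ be such that $u-u'$ is
$a$-harmonic and $\varphi-\varphi'$ is $b^T$-harmonic in $B$. The energy estimate gives
$|\nabla u'|_B\le C|\nabla u|_B$ and $|\nabla\varphi'|_B\le C|\nabla\varphi|_B$. Testing the equations of
$u$ and $\varphi$ with $u'$ and $\varphi'$, and using Poincar\'e's inequality, we also get
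\[
 |\nabla u'|_B\le C\big(|F|_B+s|D_\ell u|_B\big),\qquad
 |\nabla\varphi'|_B\le Cs\big(|D_\ell\varphi|_B+|G|_B+|\nabla G|_B\big).
\]
In the second inequality we have integrated by parts to put the derivative on $G$. Now decompose
\[
 J=(a-b)\nabla(u-u')\cdot\nabla(\varphi-\varphi')+(a-b)\nabla u'\cdot\nabla\varphi
   +(a-b)\nabla(u-u')\cdot\nabla\varphi' .
\]
Either $J=0$ on $B$, or the assumption on $\delta$ applies to the first term. In both cases,
\[
 |\rho_s*J(y)|\le C\big(|F|_B+(\delta_0+s)|D_\ell u|_B\big)
 \big(|D_\ell\varphi|_B+|G|_B+|\nabla G|_B\big).
\]
For any $g$ and $Q\in\cQ_1$, we have $\int_Q|g|^2_{B_s(y)}\,dy\le\int_{3Q}|g|^2$. By the
Cauchy--Schwarz inequality, the points $y\in Q$ of this first kind contribute to \eqref{eq:identity} at most
\[
 C\big(|F|_{3Q}+(\delta_0+s)|D_\ell u|_{3Q}\big)\Phi_Q .
\]

The points $y$ with $B_s(y)\not\subset\Omega$ contribute at most $\int_\Sigma|J|$, where
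$\Sigma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<2s\}$. By H\"older's inequality,
\eqref{eq:geom} and (E3),
\[
 \int_{\Sigma\cap Q}|J|\le C|\nabla u|_Q\,|\Sigma\cap Q|^\gamma\,\|\nabla\varphi\|_{L^\sigma(Q)}
 \le Cs^\gamma|D_\ell u|_Q\,\Phi_Q .
\]
We sum over $Q$, use \eqref{eq:Phi}, and take the supremum over $H$. Together with
Lemma~\ref{lem:cacc}, this gives
\[
 \|D_\ell u\|_{q,1}\le CN\|F\|_{q,1}+CN(\delta_0+s^\gamma)\|D_\ell u\|_{q,1}.
\]
The left-hand side is finite by \eqref{eq:norms}, so the last term is absorbed if $c_0$ is small. \fin

\subsection{Proofs of Propositions~\ref{prop:comp} and~\ref{prop:main}}

\pf{Proof of Proposition~\ref{prop:comp}.} The last assertion is Lemma~\ref{lem:H}(ii) with $\eta=0$.
For the first, we note that $a\sim b$ implies
\[
 \lim_{s\to\infty}\ \sup_y\ \delta(a,b;B_s(y))=0 .
\]
Otherwise, we could rescale a sequence of offending balls to $B_1$, extract $H$-limits, and contradict
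Lemma~\ref{lem:H}(i). Let $N=1+\sup_\varepsilon K_q(b_\varepsilon,\Omega)$. Choose $s$ such that
$\sup_y\delta(a,b;B_s(y))\le c_0/(2N)$, then $r\ge s$ such that $(s/r)^\gamma\le c_0/(2N)$. Let $u$ solve
\eqref{eq:div} with coefficient $a_\varepsilon$. Lemma~\ref{lem:key}, with $\ell=\infty$ and the scales
$\varepsilon s$ and $\varepsilon r$, gives
\begin{equation}\label{eq:large}
 \|\nabla u\|_{q,\varepsilon r}\le CN\|f\|_{q,\varepsilon r}\le CN\|f\|_q .
\end{equation}
By uniform continuity, there is $t\in(0,r]$ with $\Delta_a(h)\le\eta_0$ for $|h|<t$. Then (E2) at scale
$\varepsilon t$, \eqref{eq:norms} and \eqref{eq:large} yield
\begin{equation}\label{eq:const}
 K_q(a_\varepsilon,\Omega)\le CN(r/t)^{d/2},
\end{equation}
which does not depend on $\varepsilon$. \fin

\begin{remark}
The large-scale estimate \eqref{eq:large} uses no regularity of $a$. Continuity enters only through
the local estimate (E2).
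\end{remark}

To deduce Proposition~\ref{prop:main}, we check that \eqref{eq:U} makes homogenization uniform under
translations.

\begin{lemma}\label{lem:U}
If $a$ satisfies \eqref{eq:U}, then $a\sim a^*$ for some constant $a^*\in\cM$.
\end{lemma}

\pf{Proof:} As $\PP$ is stationary and ergodic, the qualitative theorem of stochastic homogenization
(\cite[Chapter 7]{JKO}; see \cite{GNO} for systems) provides a constant $a^*\in\cM$ such that
$\omega(s\,\cdot)$ $H$-converges to $a^*$ as $s\to\infty$, for $\PP$-almost every $\omega\in\cH$. Let
$\phi_s(\omega)=\delta(\omega,a^*;B_s)$. Comparing $\omega$-harmonic and $\omega'$-harmonic functions with
the same boundary values, we see that
$|\phi_s(\omega)-\phi_s(\omega')|\le C\|\omega-\omega'\|_{L^\infty(B_s)}$. So $\phi_s\in C(\cH)$. By
Lemma~\ref{lem:H}(i) and dominated convergence, $\int\phi_s^2\,d\PP\to0$.

Suppose that $a_n=a(y_n+R_n\,\cdot)$ $H$-converges to $\bar a$, with $R_n\to\infty$. Fix a ball $B$ and
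unit vectors $\xi,\xi'$. Define $u_n$ by \eqref{eq:osc}, and set $J_n=(a_n-a^*)\nabla u_n\cdot\xi'$. Fix $s$
and let $t_n=s/R_n$. For $y\in\frac12B$ and $n$ large, let $v$ be $a_n$-harmonic in $B'=B_{t_n}(y)$ and
equal to $u_n$ on $\partial B'$. By \eqref{eq:osc}, $|\nabla(u_n-v)|_{B'}\le C|\bar a-\bar a(y)|_{B'}$.
Since $x\mapsto\xi'x$ is $(a^*)^T$-harmonic, it follows that
\[
 |\rho_{t_n}*J_n(y)|\le C\phi_s\big(a(y_n+R_ny+\cdot)\big)\,|\nabla u_n|_{B'}+C|\bar a-\bar a(y)|_{B'} .
\]
As a function of $y$, the last term tends to zero in $L^2(\frac12B)$, while $\rho_{t_n}*J_n$ converges
weakly to $(\bar a-a^*)\xi\cdot\xi'$. The Cauchy--Schwarz inequality and \eqref{eq:UE} give
\[
 \fint_{\frac12B}|(\bar a-a^*)\xi\cdot\xi'|\le C\Big(\int\phi_s^2\,d\PP\Big)^{1/2}.
\]
Letting $s\to\infty$, we conclude that $\bar a=a^*$. \fin

\pf{Proof of Proposition~\ref{prop:main}.} By Lemma~\ref{lem:U} and (E1),
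Proposition~\ref{prop:comp} applies with $b=a^*$. The numbers $N,r,t$ in \eqref{eq:const} are the same for
all translates of $a$. This proves the bounds on $K_q$, for all $1<q<\infty$ by duality. Existence for
$f\in L^q$ follows by density.

For uniqueness, let $\nabla u\in L^q(\RR^d)$ with $\div(a\nabla u)=0$. Given $g\in C_c^\infty$, solve
$-\div(a^T\nabla\varphi)=\div g$ with $\nabla\varphi\in L^{q'}$. Gradients of test functions are dense among
gradients in $L^q$ and in $L^{q'}$, so each function is admissible in the equation of the other. Hence
$\int g\cdot\nabla u=-\int a\nabla u\cdot\nabla\varphi=0$, and $\nabla u=0$. \fin

\subsection{Proof of Proposition~\ref{prop:pack}}

For $0\le s\le R\le\infty$ with $s$ finite, we call $(s,R)$ an \emph{$\eta$-window} of $a$ if
\[
 \text{for every $|h|<R$, there is $|h'|\le s$ such that }\Delta_a(h-h')\le\eta .
\]
We show that crossing a window costs a fixed constant, whatever its length, and that
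$1+\log_2P(a,\eta)$ windows cover all scales up to bounded gaps. For quasiperiodic coefficients, the
relevant scales are counted through the frequencies in \cite{NZ,NWXZ}. Step 4 plays the same role here.

\pf{Step 1: inside a window, $a$ is locally close to a constant.} We claim that, given $\delta_0>0$,
there are $\eta>0$ and $k\ge1$ with the following property. If $(s,R)$ is an $\eta$-window of $a\in\cM$ with
$s>0$ and $R\ge k^2s$, then for each $y$ there is a constant $b\in\cM$ such that
\begin{equation}\label{eq:step1}
 \delta(a,b;B_{ks}(z))\le\delta_0\qquad\text{for all }|z-y|<R .
\end{equation}
Fix $\eta$, and suppose that this fails for every integer $k$. After translation and dilation, we have fields
$a_k$ with $\eta$-windows $(1/k,R_k)$, $R_k\ge k$, such that every constant $b\in\cM$ satisfies
$\delta(a_k,b;B_1(z))>\delta_0$ for some $|z|<R_k$. Along a subsequence, $a_k$ $H$-converges to some $\bar a$.

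Consider any sequence with $|z_k|<R_k$. There are $z_k'\to0$ with
$\|a_k(z_k+\cdot)-a_k(z_k'+\cdot)\|_\infty\le\eta$, and $a_k(z'_k+\cdot)$ still $H$-converges to $\bar a$. By
Lemma~\ref{lem:H}(ii), every $H$-limit point of $a_k(z_k+\cdot)$ lies within $C\eta^\gamma$ of $\bar a$ in
$L^\infty$. Taking $z_k=z$ gives $\Delta_{\bar a}(z)\le C\eta^\gamma$ for all $z$. By Fubini's theorem,
$\|\bar a-b\|_\infty\le C\eta^\gamma$ for some constant $b=\bar a(x_0)\in\cM$. Now take for $z_k$ the offending
points for this $b$. Lemma~\ref{lem:H}(i) gives $\delta_0\le C\eta^\gamma$, which is false for small $\eta$.

We apply the claim with $\delta_0=c_0/(2N_0)$. This fixes $k$ and $\eta$, and we may assume $\eta\le\eta_0$.

\pf{Step 2: the massive problem.} Let $(s,R)$ be an $\eta$-window with $0<s\le R<\infty$. Fix $k'\ge k$ with
$(k/k')^\gamma\le c_0/(2N_0)$, and set
\[
 r=k's,\qquad L=R/(4\sqrt d),\qquad \ell=\lambda L,
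\]
where $\lambda\in(0,1)$ is a constant chosen below. Assume for now that $R\ge k^2s$ and $r\le\ell$. We claim
that, if $U$ solves $(a,\ell,F)$, then
\begin{equation}\label{eq:step2}
 \|D_\ell U\|_{q,r}\le C\|F\|_{q,r}.
\end{equation}
Let $(\zeta_Q)_{Q\in\cQ_L}$ be a partition of unity with $\zeta_Q\in C_c^\infty(2Q)$ and
$|\nabla\zeta_Q|\le C/L$. Then $\zeta_QU$ solves $(a,\ell,F_Q)$, where
\[
 F_Q=\big(\zeta_Qf-a(U\otimes\nabla\zeta_Q),\ \zeta_Qf_0+\ell(f+a\nabla U)\nabla\zeta_Q\big),
\]
so that $|F_Q|\le C\mathbf 1_{2Q}(|F|+\lambda|D_\ell U|)$. A ball of radius $ks$ that meets $2Q$ has its center
at distance less than $R$ from the center of $Q$. By \eqref{eq:step1} and (E1), Lemma~\ref{lem:key} applies at
the scales $ks$ and $r$, with a constant $b$ depending on $Q$. It gives
$\|D_\ell(\zeta_QU)\|_{q,r}\le C\|F_Q\|_{q,r}$. Each cube of $\cQ_r$ meets a bounded number of the cubes $2Q$.
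Summing $q$-th powers, we get $\|D_\ell U\|_{q,r}\le C(\|F\|_{q,r}+\lambda\|D_\ell U\|_{q,r})$, with $C$
independent of $\lambda$. We fix $\lambda$ small and obtain \eqref{eq:step2}.

\pf{Step 3: crossing a window.} Let $u$ solve \eqref{eq:div}. We show that, for every $\eta$-window $(s,R)$ with
$R>0$,
\begin{equation}\label{eq:step3}
 \|\nabla u\|_{q,s}\le C\big(\|f\|_q+\|\nabla u\|_{q,R}\big).
\end{equation}
Consider first the situation of Step 2. Let $t=\lambda'\ell$ with $\lambda'\in(0,1)$, take a partition of unity as
above for the grid $\cQ_t$, and set
\[
 v=\sum_{Q\in\cQ_t}\zeta_Qu_Q,\qquad U=u-v=\sum_{Q\in\cQ_t}\zeta_Q(u-u_Q).
\]
By \eqref{eq:poinc}, $|U|$ is bounded by the convolution of $|\nabla u|$ with a kernel of integral $Ct$. So
$U\in L^2$ and $\|U\|_{q,r}\le Ct\|\nabla u\|_{q,r}$. By \eqref{eq:poinc} again,
$|u_Q-u_{Q'}|\le Ct|\nabla u|_{5Q}$ for adjacent cubes. Hence $|\nabla v|\le C|\nabla u|_{5Q}$ on $Q$, so
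$\nabla v\in L^2$ and $\|\nabla v\|_q\le C\|\nabla u\|_{q,t}$. Thus $U\in H^1_0(\Omega)$, and $U$ solves
$(a,\ell,F)$ with $F=(f+a\nabla v,-U/\ell)$. From \eqref{eq:step2},
\[
 \|\nabla u\|_{q,r}\le C\big(\|f\|_q+\|\nabla u\|_{q,t}+\lambda'\|\nabla u\|_{q,r}\big).
\]
We fix $\lambda'$ small and absorb the last term. Since $r/s$ and $R/t$ are constants, \eqref{eq:step3} follows
from \eqref{eq:norms}.

If $0<s\le R<\infty$ but $R<k^2s$ or $r>\ell$, then $R\le Cs$ and \eqref{eq:step3} is contained in
\eqref{eq:norms}. The case $R=\infty$ follows by letting $R\to\infty$. The case $s=0$ is (E2).

\pf{Step 4: counting the windows.} We may assume $P=P(a,\eta)<\infty$. Set $s_0=0$. Given $s_j$, let
$R_j\in[s_j,\infty]$ be the largest $R$ such that $(s_j,R)$ is an $\eta$-window.

We have $R_0>0$. Otherwise there are $z_n\to0$ with $\Delta_a(z_n)>\eta$. As $\Delta_a$ is lower semicontinuous,
$\Delta_a(z_n-z_{n'})>\eta$ when $n'$ is large compared with $n$, and a subsequence contradicts $P<\infty$.

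If $R_j<\infty$, then $(s_j,2R_j)$ is not an $\eta$-window, so there is $h_j$ such that
\[
 |h_j|<2R_j,\qquad \Delta_a(h_j-h')>\eta\quad\text{for all }|h'|\le s_j .
\]
We then set $s_{j+1}=s_j+2R_j\le3R_j$ and continue. Suppose that $h_0,\dots,h_{J-1}$ have been constructed, and
consider their $2^J$ subset sums. The difference between the sums of two distinct subsets has the form
$\pm(h_j-h')$, with $|h'|\le\sum_{i<j}|h_i|\le s_j$. Since $\Delta_a$ is even, this shows that $2^J\le P$. The
construction therefore stops, with $R_J=\infty$, at some $J\le\log_2P$.

By \eqref{eq:step3} and \eqref{eq:norms},
$\|\nabla u\|_{q,s_j}\le C(\|f\|_q+\|\nabla u\|_{q,s_{j+1}})$ for $j<J$, and
$\|\nabla u\|_{q,s_J}\le C\|f\|_q$. We may take $C\ge1$, and conclude that
\[
 \|\nabla u\|_q\le(2C)^{J+1}\|f\|_q\le2C\,P^{\log_2(2C)}\|f\|_q .
\]
This proves Proposition~\ref{prop:pack}. \fin

\section{Estimate for equations in non-divergence form}\label{sec:nondiv}

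In this section $m=1$ and $a$ is symmetric. We write $a:M=a_{ij}M_{ij}$.

\begin{proposition}\label{prop:nondiv}
Assume \eqref{eq:U} and let $1<q<\infty$. For each $f\in L^q(\RR^d)$, equation \eqref{eq:nondiv} has a solution
in $\RR^d$ with $D^2u\in L^q(\RR^d)$. It is unique modulo affine functions and satisfies
\begin{equation}\label{eq:CZ2}
 \|D^2u\|_q\le C_q\|f\|_q ,
\end{equation}
with $C_q$ depending only on $q$ and $a$.
\end{proposition}

The periodic case \cite{AL}, on which \cite{BLL} relies, is reduced to divergence form by means of an invariant
measure that is bounded above and below. We have no such measure at our disposal, and we compare with the
homogenized operator directly.

\subsection{The homogenized operator}

We need a version of the qualitative theorem of Papanicolaou and Varadhan \cite{PV} that is uniform under
translations. We prove it by the perturbed test function method of Evans \cite{Evans}.

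\begin{lemma}\label{lem:nd}
There is a constant symmetric matrix $\hat a$, with $\Lambda^{-1}\le\hat a\le\Lambda$, such that the following
holds. Let $y_n\in\RR^d$ and $R_n\to\infty$, and let $g$ be continuous on a ball $B$. If $v_n\in W^{2,d}_{loc}(B)$
solves $-a(y_n+R_n\,\cdot):D^2v_n=g$ and $v_n\to v$ locally uniformly, then $-\hat a:D^2v=g$ in $B$.
\end{lemma}

\pf{Proof:} For $\lambda>0$ and $\omega\in\cH$, let $W^\omega_\lambda\in W^{2,d}_{loc}$ be the unique bounded
matrix-valued solution to
\[
 \lambda W-\omega_{ij}\partial_{ij}W=\omega\quad\text{in }\RR^d .
\]
By the maximum principle, $\Lambda^{-1}\le\lambda W^\omega_\lambda\le\Lambda$. Uniqueness and local $W^{2,d}$
estimates show that $\phi_\lambda(\omega)=\lambda W^\omega_\lambda(0)$ is continuous on $\cH$, and that
$\lambda W^\omega_\lambda(x)=\phi_\lambda(\omega(x+\cdot))$. The Krylov--Safonov estimate
\cite[Corollary 9.24]{GT} on a ball of radius $\lambda^{-1/2}$ gives
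$|\phi_\lambda(\omega(x+\cdot))-\phi_\lambda(\omega)|\le C(\sqrt\lambda|x|)^\alpha$ for some $\alpha>0$.
Choose $\lambda_k\to0$ such that $\phi_{\lambda_k}$ converges weakly in $L^d(\PP)$. The limit is translation
invariant, hence equal to a constant $\hat a$.

Let $\beta>0$. By Mazur's lemma, some finite convex combination $\sum t_k\phi_{\lambda_k}$ lies within $\beta$ of
$\hat a$ in $L^d(\PP)$. The bounded function $W=\sum t_kW^a_{\lambda_k}$ satisfies
\[
 a+a_{ij}\partial_{ij}W=\hat a+e,
\]
where, by \eqref{eq:UE}, $|e|^d$ has a uniform mean that is at most $\beta^d$.

Let $\pi$ be a quadratic polynomial with Hessian $M$ such that $v-\pi$ has a strict local maximum at $x_0$.
Suppose that $-\hat a:M>g(x_0)$. Take a small closed ball $B'$ around $x_0$ on which the maximum is strict and
$-\hat a:M\ge g$. The functions $\pi_n=\pi+R_n^{-2}M:W(y_n+R_n\,\cdot)$ converge uniformly to $\pi$, and
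\[
 -a(y_n+R_n\,\cdot):D^2(v_n-\pi_n)\le M:e(y_n+R_n\,\cdot)\quad\text{in }B' .
\]
We apply the Alexandrov maximum principle \cite[Theorem 9.1]{GT} and let $n\to\infty$. This gives
$(v-\pi)(x_0)\le\max_{\partial B'}(v-\pi)+C\beta$, with $C$ independent of $\beta$, which is false for small
$\beta$. So $v$ is a viscosity subsolution, and symmetrically a supersolution. For constant coefficients, this
implies the equation in the sense of distributions. \fin

\subsection{Proof of Proposition~\ref{prop:nondiv}}

We first prove \eqref{eq:CZ2} for $u\in C_c^\infty(\RR^d)$ and $f=-a:D^2u$. Let $\theta\in(0,1/4)$ and $R\ge1$.
Constants written $C$ depend only on $d,\Lambda,q$. Constants with subscripts may also depend on these subscripts
and on $a$. Write $|g|_{q,B}=(\fint_B|g|^q)^{1/q}$, and set
\[
 \bar u=\rho_{\theta R}*u,\qquad E(x)=R^{-2}\min_{\pi\text{ affine}}|u-\pi|_{q,B_R(x)} .
\]
Poincar\'e's inequality, Fubini's theorem and the Calder\'on--Zygmund estimate for $\hat a$ give
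\begin{equation}\label{eq:E}
 \|E\|_q\le R^{-2}\|u-\bar u\|_q+C\|\hat a:D^2\bar u\|_q<\infty .
\end{equation}

Fix $x$ and let $B=B_R(x)$. Let $w$ solve $-a:D^2w=f$ in $B$, with $w=0$ on $\partial B$. By
\cite[Theorem 9.15, Lemma 9.17]{GT}, $w\in W^{2,p}(B)$ for all finite $p$, and
$\|w\|_{W^{2,q}(B)}\le C_R\|f\|_{L^q(B)}$. The constant can be taken independent of $x$, because this estimate is
stable under uniformly small changes of the coefficient and $\cH$ is compact. With $\pi$ the minimizer in $E(x)$,
the function $v=R^{-2}(u-\pi-w)$ satisfies
\[
 a:D^2v=0\ \text{ in }B,\qquad |v|_{q,B}\le E(x)+C_R|f|_{q,B}.
\]
By \cite[Theorem 9.20, Corollary 9.24]{GT}, there is $\alpha=\alpha(d,\Lambda)>0$ such that
\begin{equation}\label{eq:KS}
 \|v\|_{L^\infty(\frac12B)}+R^\alpha[v]_{C^{0,\alpha}(\frac12B)}\le C|v|_{q,B}.
\end{equation}
In particular, $|v-\rho_{\theta R}*v|\le C\theta^\alpha|v|_{q,B}$ on $\frac14B$. Moreover,
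\[
 R^2\,|\hat a:D^2(\rho_{\theta R}*v)(x)|\le\beta(\theta,R)\,|v|_{q,B},
\]
where $\beta(\theta,R)$ is independent of $x$ and $v$, and tends to zero as $R\to\infty$ for fixed $\theta$. Indeed,
take any sequence of solutions with $|v|_{q,B}=1$ on balls of radii $R_n\to\infty$, and rescale them to $B_1$. By
\eqref{eq:KS}, a subsequence converges uniformly on $B_{1/2}$ to some $v_\infty$. Lemma~\ref{lem:nd} shows that
$\hat a:D^2(\rho_\theta*v_\infty)(0)=0$, so the left-hand side tends to zero along this subsequence.

We now write $u=\pi+w+R^2v$. Since $\rho$ is even, $\rho_{\theta R}*\pi=\pi$. Therefore
\[
 R^{-2}|u-\bar u|_{q,\frac14B}+|\hat a:D^2\bar u(x)|
 \le\big(C\theta^\alpha+\beta(\theta,R)\big)E(x)+C_{\theta,R}|f|_{q,B}.
\]
We take the $L^q$ norm in $x$ and insert the result in \eqref{eq:E}. Choosing first $\theta$ small and then $R$
large, we obtain $\|E\|_q\le C_{\theta,R}\|f\|_q$. Finally, the interior estimate \cite[Theorem 9.11]{GT} gives
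$|D^2u|_{q,\frac12B}\le C_R(E(x)+|f|_{q,B})$. Taking the $L^q$ norm in $x$ proves \eqref{eq:CZ2}.

Test functions are dense in the Banach space $X_q$ of functions with $D^2u\in L^q$, taken modulo affine functions.
So $u\mapsto-a:D^2u$ is bounded below from $X_q$ to $L^q$. Surjectivity follows by continuation, as in \cite{BLL}.
For $t\in[0,1]$, the field $(1-t)\mathrm{Id}+ta$ also satisfies \eqref{eq:U}, so its operator is bounded below. The
best lower bound is continuous in $t$, hence has a positive minimum. Since $-\Delta$ maps $X_q$ onto $L^q$, the
method of continuity \cite[Theorem 5.2]{GT} concludes the proof. \fin

\section{Applications to homogenization}\label{sec:hom}

\subsection{Divergence form}

Assume \eqref{eq:U}, let $\Omega$ be bounded, and let $f\in L^q(\Omega)$ with $1<q<\infty$. The proof of
Proposition~\ref{prop:main} gives a unique $u^\varepsilon\in W^{1,q}_0(\Omega)$ with
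$-\div(a_\varepsilon\nabla u^\varepsilon)=\div f$, and these functions are bounded in $W_0^{1,q}(\Omega)$. They
converge weakly in that space to the solution for $a^*$. For bounded $f$ this follows from Lemma~\ref{lem:U}, and
the general case follows by density.

Taking $f=a\xi$ on a ball, we also see that the truncated correctors $w\in H^1_0(B_R(y))$, which solve
$-\div(a(\xi+\nabla w))=0$, satisfy
\[
 \fint_{B_R(y)}|\nabla w|^q\le C_q|\xi|^q\qquad\text{for all }R>0,\ y\in\RR^d\text{ and }1<q<\infty .
\]
The construction of correctors in \cite{BLL} extends as well. Let $a^0$ and $a=a^0+\tilde a$ satisfy \eqref{eq:U},
and let $w^0$ be a corrector of $a^0$ in the direction $\xi$. If $\tilde a(\xi+\nabla w^0)\in L^q$, there is a unique
$\nabla\tilde w\in L^q$ such that $w^0+\tilde w$ solves the corrector equation for $a$.

Our next consequence extends the Dirichlet estimate of \cite{NZ} from finitely to infinitely many scales, and from
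H\"older to continuous coefficients.

\begin{corollary}
Let $A$ be a continuous field on the compact group $G=(\mathbb T^d)^{\NN}$, whose values satisfy the inequality
defining $\cM$. For an arbitrary sequence of scales $\varepsilon_k>0$, let
$a(x)=A(x/\varepsilon_1,x/\varepsilon_2,\dots)$. Then, for $1<q<\infty$, $K_q(a,\Omega)$ is bounded by a constant
depending only on $A$, $q$ and $\Omega$.
\end{corollary}

\pf{Proof:} With $\tau h=(h/\varepsilon_k)_k\in G$, we have
$\Delta_a(h-h')\le\|A(\cdot+\tau h)-A(\cdot+\tau h')\|_{C(G)}$. The translates of $A$ form a compact subset of
$C(G)$. Thus $P(a,\eta)$ is bounded independently of the scales, and Proposition~\ref{prop:pack} applies. \fin

A non-constant reference coefficient allows us to treat interfaces. These are studied in \cite{JR} under
quantitative assumptions on the correctors of the two media. No such assumption is needed for \eqref{eq:CZ}.

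\begin{corollary}
Let $a^+$ and $a^-$ satisfy \eqref{eq:U}. Let $a\in\cM$ be uniformly continuous and equal to $a^\pm$ on
$\{\pm x_1>1\}$. Then \eqref{eq:CZ} holds in $\RR^d$ for all $1<q<\infty$.
\end{corollary}

\pf{Proof:} Let $b=(a^\pm)^*$ on $\{\pm x_1>0\}$. Given $y_n$ and $R_n\to\infty$, the rescaled interface either
converges or escapes to infinity, along a subsequence. Lemma~\ref{lem:U} and Lemma~\ref{lem:H}(ii), applied on each
side of it, show that $a\sim b$. As $b$ depends on one variable only, it satisfies \eqref{eq:CZ} for all $q$
\cite{DK2}. We conclude by Proposition~\ref{prop:comp}. \fin

\subsection{Non-divergence form}

\begin{corollary}
Let $a$ be as in Proposition~\ref{prop:nondiv}, and let $1<q<\infty$.

(i) For $f\in L^q(\RR^d)$, let $u^\varepsilon,\hat u\in X_q$ solve
$-a_\varepsilon:D^2u^\varepsilon=f=-\hat a:D^2\hat u$. Then $D^2u^\varepsilon\rightharpoonup D^2\hat u$ in
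$L^q(\RR^d)$ as $\varepsilon\to0$.

(ii) For each matrix field $F\in L^q(\RR^d)$, there is a unique $\mu\in L^q(\RR^d)$ such that
$-\partial_{ij}(a_{ij}\mu)=\partial_{ij}F_{ij}$. It satisfies $\|\mu\|_q\le C\|F\|_q$.
\end{corollary}

\pf{Proof:} (i) The constant in \eqref{eq:CZ2} is invariant under dilations, so by density we may assume
$f\in C_c^\infty$. After subtracting affine functions, $u^\varepsilon$ is bounded in $W^{2,q}_{loc}$. Each
$u^\varepsilon$ belongs to $W^{2,d}_{loc}$ by local regularity, and the family is locally equicontinuous by
\cite[Theorem 9.20, Corollary 9.24]{GT}. By Lemma~\ref{lem:nd}, every limit point is $\hat u$, up to an affine
function.

(ii) The map $v\mapsto-a:D^2v$ is an isomorphism from $X_{q'}$ to $L^{q'}$. Hence exactly one $\mu\in L^q$ satisfies
$-\int\mu\,a:D^2v=\int F:D^2v$ for all $v\in X_{q'}$, and it obeys the bound. Since test functions are dense in
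$X_{q'}$, this identity is equivalent to the stated equation. \fin

Assertion (ii) is the result used in \cite{BLL} to construct the invariant measure of a perturbed medium, now for
all coefficients satisfying \eqref{eq:U}.

\appendix
\section{Appendix: Counterexamples}\label{sec:app}

Here $m=1$. A uniform interior Lipschitz estimate for the operators $-\div(a_\varepsilon\nabla\cdot)$ would imply that,
for some $n$ and all $1\le r\le R$,
\begin{equation}\label{eq:lip}
 \osc_{B_r}u\le n\,\frac rR\,\osc_{B_R}u\qquad\text{for every $a$-harmonic }u\in H^1(B_R).
\end{equation}

\begin{proposition}
Let $Z$ be the Fr\'echet space of smooth real functions on $\RR^d$ that are Bohr almost periodic together with all
their derivatives. For all $\phi$ in a dense $G_\delta$ subset of $Z$, there is no $n$ such that
$a=e^\phi\,\mathrm{Id}$ satisfies \eqref{eq:lip} for all $1\le r\le R$.
\end{proposition}

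\pf{Proof:} For fixed $n,r,R$, property \eqref{eq:lip} passes to $H$-limits. Indeed, a bounded solution $u$ for the limit
is the $L^2$ limit of the solutions with the same boundary values, and these lie between $\inf u$ and $\sup u$. In
particular, the set $Z_n$ of those $\phi$ for which \eqref{eq:lip} holds for all $1\le r\le R$ is closed. By Baire's
theorem, it suffices to show that $Z_n$ has empty interior.

Suppose that $\phi$ is an interior point. There is $\beta\in(0,1)$ such that, for each smooth periodic $\psi$ with
$|\psi|\le\beta$, we have $\phi+\psi(\cdot/T)\in Z_n$ for large $T$. By Lemma~\ref{lem:U}, $e^{\phi(T\cdot)}\mathrm{Id}$
$H$-converges to a constant symmetric matrix $a^*$ as $T\to\infty$. Multiplication by a smooth positive function
commutes with $H$-limits, since it changes the equation by a term that is compact in $H^{-1}$. Rescaling by $T$, we find
that $e^\psi a^*$ satisfies \eqref{eq:lip} for all $0<r\le R$. By almost everywhere approximation, this remains true for
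every measurable $\psi$ with $|\psi|\le\beta$.

Choose linear coordinates in which $a^*$ becomes the identity, and let $(\varrho,\vartheta)$ be polar coordinates in the
first two. Take $e^\psi=1+\frac\beta2\cos2\vartheta$. Let $\alpha^2$, with $\alpha>0$, be the first nonzero eigenvalue of
$-(e^\psi h')'=\alpha^2e^\psi h$ on the circle. The trial function $\cos\vartheta$ gives
$\alpha^2\le(4-\beta)/(4+\beta)<1$. Then $\varrho^\alpha h(\vartheta)$ is a nonconstant $H^1_{loc}$ solution, homogeneous
of degree $\alpha<1$. It violates \eqref{eq:lip} as $r/R\to0$. \fin

\begin{remark}\label{rk:sharp}
\rm The following variant of Meyers' example \cite{Meyers} shows the limits of Propositions~\ref{prop:comp}
and~\ref{prop:pack}. Let $d=2$, $q>2$, $0<\alpha<1-2/q$ and $k\ge4$. In polar coordinates, set
$a_k=\mathrm{Id}+(\nu_k(\varrho)-1)\,e_\vartheta\otimes e_\vartheta$, where $\nu_k=1$ outside $[1,k+1]$,
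$\nu_k=\alpha^2$ on $[2,k]$, and $\nu_k$ is affine in between. These fields are uniformly elliptic and uniformly Lipschitz.

Let $g''+g'/\varrho=\nu_kg/\varrho^2$, with $g=\varrho$ on $[0,1]$. Then $g\cos\vartheta$ is $a_k$-harmonic. On $[2,k]$ we
have $g=c_1\varrho^\alpha+c_2\varrho^{-\alpha}$, with $c_1,c_2$ independent of $k$. Let
$u=\zeta(\varrho/k)\,g\cos\vartheta$, where $\zeta$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. Then
\[
 -\div(a_k\nabla u)=h(\varrho)\cos\vartheta=\div(\varrho\,h\sin\vartheta\,e_\vartheta),\qquad
 |h|\le Ck^{\alpha-2}\mathbf 1_{[k/2,k]},
\]
while $|\nabla u|=1$ on $B_1$. Hence any field that coincides with $a_k$ on $B_k$, up to a translation, satisfies
$K_q(a,\RR^2)\ge ck^{1-\alpha-2/q}$.

Repeating $a_k$ with period $4k$ gives $P(a,\eta)\le C_\eta k^2$, so some power of $P$ is necessary in
Proposition~\ref{prop:pack}. Placing one copy of each $a_k-\mathrm{Id}$ at points that tend to infinity fast enough gives a
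Lipschitz defect $\tilde a$ with $\fint_{B_R(0)}|\tilde a|\to0$ and $K_q(\mathrm{Id}+\tilde a,\RR^2)=\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} S. Armstrong and J.-P. Daniel, Calder\'on--Zygmund estimates for stochastic homogenization,
J. Funct. Anal. 270 (2016).

\bibitem{AS} S. Armstrong and Z. Shen, Lipschitz estimates in almost-periodic homogenization,
Comm. Pure Appl. Math. 69 (2016).

\bibitem{AL} M. Avellaneda and F.-H. Lin, $L^p$ bounds on singular integrals in homogenization,
Comm. Pure Appl. Math. 44 (1991).

\bibitem{BLL} X. Blanc, C. Le Bris and P.-L. Lions, On correctors for linear elliptic homogenization in the
presence of local defects, Comm. Partial Differential Equations 43 (2018).

\bibitem{BW} S.-S. Byun and L. Wang, Gradient estimates for elliptic systems in non-smooth domains,
Math. Ann. 341 (2008).

\bibitem{CP} L. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form,
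Comm. Pure Appl. Math. 51 (1998).

\bibitem{DK1} H. Dong and D. Kim, On the $L_p$-solvability of higher order parabolic and elliptic systems with
BMO coefficients, Arch. Ration. Mech. Anal. 199 (2011).

\bibitem{DK2} H. Dong and D. Kim, Parabolic and elliptic systems in divergence form with variably partially BMO
coefficients, SIAM J. Math. Anal. 43 (2011).

\bibitem{Evans} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE,
Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order},
Springer, 2001.

\bibitem{Giusti} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, A regularity theory for random elliptic operators,
Milan J. Math. 88 (2020).

\bibitem{JL} R. Jiang and F.-H. Lin, Riesz transform under perturbations via heat kernel regularity,
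J. Math. Pures Appl. 133 (2020); arXiv:1808.01948.

\bibitem{JKO} V. Jikov, S. Kozlov and O. Oleinik, \emph{Homogenization of Differential Operators and Integral
Functionals}, Springer, 1994.

\bibitem{JO} M. Josien and F. Otto, The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative
stochastic homogenization, J. Funct. Anal. 283 (2022); arXiv:2005.08811.

\bibitem{JR} M. Josien and C. Raithel, Quantitative homogenization for the case of an interface between two
heterogeneous media, SIAM J. Math. Anal. 53 (2021).

\bibitem{Meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic
divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963).

\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite
Materials}, Birkh\"auser, 1997.

\bibitem{NWXZ} W. Niu, Y. Wang, Y. Xu and J. Zhuge, Quantitative estimates in quasiperiodic elliptic
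homogenization with arbitrary frequencies, arXiv:2611.39294.

\bibitem{NZ} W. Niu and J. Zhuge, Uniform Calder\'on--Zygmund estimates in multiscale elliptic homogenization,
arXiv:2405.15149.

\bibitem{PV} G. Papanicolaou and S. R. S. Varadhan, Diffusions with random coefficients, in \emph{Statistics and
Probability: Essays in Honor of C. R. Rao}, North-Holland, 1982.

\bibitem{Shen05} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators,
Ann. Inst. Fourier 55 (2005).

\bibitem{Shen15} Z. Shen, Convergence rates and H\"older estimates in almost-periodic homogenization of elliptic
systems, Anal. PDE 8 (2015).

\bibitem{SXZ} Z. Shen, Y. Xu and J. Zhuge, Quantitative homogenization of elliptic equations with infinitely many
scales, arXiv:2605.02561.

\end{thebibliography}

\end{document}
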